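# Discrete spectrum and sharp Weyl laws for Witten Laplacians on warped and iterated horn singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jayasinghe proved a spectral theorem for Witten-deformed de Rham and Dolbeault complexes on multiply warped cones, assuming that the metric is "of discrete type". We replace this assumption by an explicit necessary and sufficient condition, and show that the condition can fail. For the de Rham complex we then allow singular links, arbitrary depth and arbitrary positive warping exponents. On all such spaces the minimal and maximal Laplacians have compact resolvent and obey Weyl's law. Under natural regularity assumptions we obtain the optimal remainder $O(\lambda^{n-1})$. No Witt condition is needed.

## 1. Introduction

Let $M$ be a possibly incomplete Riemannian $n$-manifold, $E$ a flat unitary bundle, and $h$ a smooth real function. The operator $e^{-h}d_Ee^{h}$ on test forms has a minimal and a maximal closed extension. Each is a Hilbert complex [BL] and has a self-adjoint Laplacian $\Delta=\bigoplus_q\Delta^q$. The Witten parameter is absorbed in $h$.

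Let $N^q(\lambda)$ be the rank of $1_{[0,\lambda^2]}(\Delta^q)$, and put $N=\sum_qN^q$. With $\omega_n$ the volume of the unit ball, set
$$\gamma_q=(2\pi)^{-n}\omega_n\binom nq\operatorname{rk}E .$$
We consider the Weyl law and its sharp form:
$$N^q(\lambda)=\gamma_q\operatorname{vol}(M)\lambda^n+o(\lambda^n),\tag{W}$$
$$N^q(\lambda)=\gamma_q\operatorname{vol}(M)\lambda^n+O(\lambda^{n-1}).\tag{SW}$$

### 1.1 Known results

Jayasinghe [J, Theorem 1.2] treats cones $dx^2+\sum f_j(x)^2g_j$ over a smooth link $Z=\prod Z_j$. He assumes that the separated Sturm–Liouville problems have discrete spectrum, and verifies this for $f_j=x^{c_j}$. He obtains a basis of joint eigenforms of $\Delta$ and $\Delta_Z$, paired by supersymmetry, and discreteness of the spectrum of $\Delta+\Delta_Z$. For one warping function, discreteness criteria go back to [Ba, KS].

On compact singular spaces, the best results I know for forms are the following.

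* For iterated conic metrics, discreteness is due to Cheeger [C1, C2]; see also [ALMP]. Trace expansions, which imply (W), are known under spectral Witt conditions [AG, HLV]. For isolated horns see [C1, LP].
* Álvarez López, Calaza and Franco [ACF, Theorem 1.1] allow arbitrary depth and "general adapted" metrics with **all exponents at most 1**. They prove discreteness and the eigenvalue bound $\liminf\lambda_kk^{-\theta}>0$ for some $\theta>0$.
* Gell-Redman and Swoboda [GS] prove (W) for cusp edges of **depth one**, with **exponent at least 3**, under the **Witt condition**.
* For the Weil–Petersson metric in genus at least 2, where cusp edges cross, Ji, Mazzeo, Müller and Vasy [JMMV] prove (W) for **functions**.

### 1.2 Arbitrary warping functions

Let $Z=Z_1\times\dots\times Z_m$, where $m\ge1$ and $Z_j$ is closed and connected of dimension $n_j\ge1$. Put
$$X=(0,1)\times Z,\qquad g=dx^2+\sum_jf_j(x)^2g_j.\tag{1.1}$$
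Assume only that $f_j,h\in C^\infty((0,1])$, $f_j>0$, and $f_j(x)\to0$ as $x\to0$.

Fix a smooth cutoff $\chi(x)$ equal to 1 near 0 and to 0 near 1. For $W,B\in\{\min,\max\}$ we use the domain
$$\{u:\ \chi u\in\operatorname{dom}d_W,\ (1-\chi)u\in\operatorname{dom}d_B\}.$$
These are the four domains of [J], where $B=\max,\min$ are called $N,D$.

For a multidegree $\mathbf k=(k_1,\dots,k_m)$, let $\mathcal H^{\mathbf k}$ be the space of harmonic $E$-valued forms on $Z$ of that multidegree, and put
$$w_{\mathbf k}=e^{-2h}\prod_jf_j^{\,n_j-2k_j}.\tag{1.2}$$
A positive function $w$ satisfies the *Kac–Krein condition* if
$$\lim_{x\to0}\int_0^xw\int_x^1w^{-1}=0\quad\text{or}\quad\lim_{x\to0}\int_0^xw^{-1}\int_x^1w=0.\tag{KK}$$

**Theorem A.** *The following hold on $X$ for each of the four domains.*

*(a) $\Delta^q$ has compact resolvent if and only if $w_{\mathbf k}$ satisfies (KK) for every $\mathbf k$ with $|\mathbf k|\in\{q-1,q\}$ and $\mathcal H^{\mathbf k}\ne0$. If this holds for all $q$, there is an orthonormal basis of joint eigenforms of $\Delta$ and $\Delta_Z$ in which the differential pairs the coexact and exact elements.*

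*(b) If every $w_{\mathbf k}$ is monotone near 0, then (W) holds.*

*(c) Suppose that $h'$ is bounded and $f_j=x^{c_j}a_j$, with $c_j>0$ and $a_j$ smooth and positive on $[0,1]$. Then (SW) holds.*

Part (b) covers all logarithmico-exponential data, such as $f_j=e^{-1/x}$. Example 4.1 shows that discreteness can fail for $h=0$ and increasing $f_j$ with $x^4\le f_j\le x^2$.

For the Dolbeault version, let $Z_1$ be a closed Sasakian manifold of dimension $2l_1+1$; a circle is allowed. Denote its Reeb field, contact form and transverse metric by $\xi,\eta,g_1$. Let $Z_2,\dots,Z_m$ be closed Hermitian manifolds of complex dimensions $l_j$. With $f_0,\dots,f_m,h$ as above, give $X$ the metric
$$dx^2+f_0^2\eta^2+\sum_{j\ge1}f_j^2g_j,$$
and extend the transverse complex structure by $J\partial_x=\xi/f_0$. This class contains Kähler cones, the Hermitian examples of [J, §2], and metrics of Calabi type that are not of the form (1.1).

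Let $E=\boxtimes E_j$. Here $E_j$ is Hermitian holomorphic for $j\ge2$, and $E_1$ has a unitary connection whose curvature is a horizontal $(1,1)$-form. Let $\mathcal L$ be the covariant Lie derivative along $\xi$. Let $\Box$ be the Laplacian of $\sqrt2\,e^{-h}\bar\partial_Ee^h$ on $(0,*)$-forms, with any of the four domains. Let $\mathcal H_\nu^{\mathbf k}$ be the space of $\bar\partial_b$-harmonic horizontal forms on $Z$ of antiholomorphic multidegree $\mathbf k$ on which $\mathcal L=\mathrm i\nu$.

**Theorem B.** *The operator $\Box^q-\mathcal L^2$ has compact resolvent if and only if*
$$w_{\nu,\mathbf k}(x)=\exp\Big(2\nu\int_1^x\frac{dy}{f_0(y)}-2h\Big)\,f_0\prod_{j\ge1}f_j^{\,2l_j-2k_j}$$
*satisfies (KK) whenever $|\mathbf k|\in\{q-1,q\}$ and $\mathcal H^{\mathbf k}_\nu\ne0$. This is always the case if the $f_j$ are powers of $x$ and $h$ is a multiple of a power.*

Some regularizing term is needed, since $\ker\Box$ can be infinite-dimensional. Theorem B uses only the Reeb direction, in place of the full link Laplacian.

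### 1.3 Arbitrary depth

We define *horn manifolds*, each with a *scale function* $r$ taking values in $(0,1]$, by induction on the dimension $n\ge1$.

* A *cone* is $\mathcal C=(0,1)\times L_1\times\dots\times L_m$, with $m\geq0$ and metric $dx^2+\sum x^{2c_j}g_j$. The $L_j$ are connected horn manifolds, and the $c_j>0$ are arbitrary. Put $r_{\mathcal C}=\min(x,x^{c_1}r_{L_1},\dots,x^{c_m}r_{L_m})$.
* A *box* $Y$ is a finite Riemannian product of cones and intervals $(-1,1)$. Let $r_Y$ be the minimum of 1 and the scale functions of its cones. Let $Y(t)$ be the set where all radial and interval coordinates have absolute value at most $t$.
* A *chart* of a Riemannian manifold $(M,g)$ is an open embedding of a box $Y$ such that $g$ is uniformly equivalent to the box metric and $Y(3/4)$ is closed in $M$.
* $M$ is a *horn manifold* if it has finitely many charts $Y_i$ such that the sets $Y_i(1/2)$ cover $M$.

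Choose Lipschitz functions $0\le\chi_i\le1$ of the radial and interval coordinates, equal to 1 on $Y_i(1/2)$ and supported in $Y_i(2/3)$. Set
$$r=\min_i\ \min(1,\ r_{Y_i}+1-\chi_i),$$
where the $i$th term is 1 outside $Y_i$.

A family of metrics on the unit ball of $\mathbb R^n$ is *bounded* if its members are uniformly equivalent to the Euclidean metric and each derivative is uniformly bounded. A horn manifold is *tame* if:

1. no cone with $m=0$ occurs at any stage, so there are no codimension-one faces;
2. each point $p$ is the centre of a coordinate ball in which $r(p)^{-2}g$ belongs to one fixed bounded family.

Section 7 gives a practical test for condition 2.

**Theorem C.** *Let $M$ be a horn manifold, $E$ a flat unitary bundle, and $h$ a smooth function with bounded gradient. For both the minimal and the maximal complex, and in every degree:*

*(a) the Laplacian has compact resolvent and satisfies (W);*

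*(b) if $M$ is tame, it satisfies (SW).*

The round sphere and hemisphere show that the remainders in Theorems C(b) and A(c) cannot be improved in general.

**Corollary D.** *(i) Discreteness and (W) hold on every positive-dimensional stratum of a compact stratified space, for every general adapted metric in the sense of [ACF], with no restriction on the exponents.*

*(ii) Let $M$ be a finite manifold cover of the moduli space of curves of genus at least 2, with smooth Deligne–Mumford compactification. (Such covers exist [Lo].) Then (SW) holds for the Weil–Petersson metric on forms of every degree.*

Thus the restriction on exponents in [ACF] is removed, and their eigenvalue bound becomes an asymptotic formula with $\theta=2/n$. We do not address essential self-adjointness or full heat expansions, which several of the works above also establish.

**Method.** The splitting by link eigenforms and the use of homotopy operators go back to Cheeger [C1, C2]. We estimate the resulting coupled systems by two homotopies, without reducing them to scalar equations. Lemma 5.1 is a local trace version of the quasi-isometry invariance of eigenvalue bounds [Do, BL]. Integrating a rescaled pointwise remainder is an idea of Seeley [Se], developed by Ivrii. The main new estimate is Proposition 6.2.

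## 2. Preliminaries

Multiplication by $e^h$ identifies the Witten complex with the undeformed complex for the bundle metric $e^{-2h}|\cdot|^2$. We use this description in Sections 3 and 4. Unless stated otherwise, $d=d_{\max}$, so test forms are a core for $d^*$.

The operator $D=d+d^*$ is self-adjoint, $\Delta=D^2$, and $\|Du\|^2=\|du\|^2+\|d^*u\|^2$. By the spectral theorem, $N^q(\lambda)$ is the supremum of the dimensions of spaces of $q$-forms in $\operatorname{dom}D$ on which $\|Du\|\le\lambda\|u\|$.

A bounded, locally Lipschitz function $\phi$ with bounded gradient preserves $\operatorname{dom}d$ and $\operatorname{dom}d^*$. The commutator $[D,\phi]$ is Clifford multiplication by $d\phi$.

Put $\Pi_\lambda=1_{[0,\lambda^2]}(\Delta)$. Let $e^q(p,\lambda)$ be the pointwise trace of its kernel on $q$-forms, and define
$$T_M(U,\lambda)=\|1_U\Pi_\lambda\|_{\rm HS}^2=\sum_q\int_Ue^q(p,\lambda)\,dp .$$
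On a Riemannian product with an external tensor product bundle, sums of products of test forms are a core for $d^*$. Hence the maximal complex is the tensor product of the maximal complexes, and $\Delta=\Delta_1\otimes1+1\otimes\Delta_2$. It follows that $\Pi_\lambda\le\Pi_{1,\lambda}\otimes\Pi_{2,\lambda}$, so
$$T_{M_1\times M_2}(U_1\times U_2,\lambda)\le T_{M_1}(U_1,\lambda)\,T_{M_2}(U_2,\lambda).\tag{2.1}$$

A flat unitary bundle on a product of connected manifolds is an orthogonal sum of external tensor products: decompose its holonomy into irreducibles. We always treat one summand at a time.

We use three classical theorems.

**(F1) The Kac–Krein criterion** [KK]. Let $w>0$ be smooth on $(0,1]$. A self-adjoint realization of $-w^{-1}(wu')'$ in $L^2((0,1),w\,dx)$ has compact resolvent if and only if (KK) holds. This is the criterion for a string with length element $w^{-1}dx$ and mass element $w\,dx$.

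**(F2) Manifolds with boundary** [Iv]. On a smooth compact manifold with boundary, with a smooth metric on $E$, (SW) holds for absolute boundary conditions. These are the conditions defined by $d_{\max}$ [BL].

**(F3) The local Weyl law** [Hö, §§17.4–17.5]. Let $E$ be flat unitary, and let $p$ be the centre of a coordinate ball in which $g$ belongs to a bounded family $\mathcal G$. Then
$$|e^q(p,\lambda)-\gamma_q\lambda^n|\le C\lambda^{n-1}\qquad(\lambda\ge1),$$
where $C$ depends only on $\mathcal G$ and $\operatorname{rk}E$.

The standard proof of (F3) applies to operators with scalar principal symbol and gives this uniformity. By finite propagation speed, the short-time wave kernel at $p$ depends only on the ball. The coefficients and error of its Hadamard parametrix, and hence the Tauberian constants, are controlled by finitely many derivatives of $g$.

## 3. Estimates on modes

Let $I$ be a bounded open interval. Consider $I\times L_1\times\dots\times L_m$ with metric $dx^2+\sum f_j^2g_j$, bundle $\boxtimes E_j$ and weight $e^{-2h(x)}$. The $f_j$ are smooth, positive and bounded. The links $L_j$, of dimensions $n_j$, may be incomplete, but we assume that their maximal Laplacians have compact resolvent. We use the maximal domain or, when the links are closed, any of the four domains.

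The $L^2$ forms on $L_j$ split orthogonally into *blocks* of two kinds:

* a line spanned by a homogeneous unit harmonic form, for which we set $\mu_j=0$;
* a plane with basis $\varphi,\ d\varphi/\mu_j$, where $\varphi$ is a homogeneous unit coexact eigenform with eigenvalue $\mu_j^2>0$.

A *mode* is a tensor product $V$ of one block from each link. It has dimension $p\le2^m$ and an orthonormal basis of products $e$, each with a multidegree $\mathbf k(e)$. The link differentials, with the usual signs, induce $\theta=\sum\theta_j$ on $V$. For $u=\alpha+dx\wedge\beta$ with $\alpha,\beta:I\to V$, we have
$$\|u\|^2=\sum_e\int_I(|\alpha_e|^2+|\beta_e|^2)\,w_{\mathbf k(e)}\,dx,\qquad du=\theta\alpha+dx\wedge(\alpha'-\theta\beta).\tag{3.1}$$

**Lemma 3.1.** *The Hilbert complex is the orthogonal direct sum of the complexes (3.1), each with the corresponding domain.*

*Proof.* The formal adjoint of $d$ is $\delta_x+\sum f_j^{-2}\delta_{L_j}$, with the usual signs. In each multidegree, $\delta_x$ is an ordinary differential operator in $x$.

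Sums of products of test forms on $I,L_1,\dots,L_m$ are a core for $d_{\max}^*$. For a fixed test form on $I$, the product map is continuous from the graph norms of the $d_{L_j}^*$ to that of $d_{\max}^*$. Test forms and finite sums of block elements are both cores for $d_{L_j}^*$. Therefore test forms on $I$ with values in finite sums of modes are a core for $d_{\max}^*$. Taking adjoints proves the claim for $d_{\max}$.

For closed links the same core argument applies to $d_{\min}$. The mixed domains follow because $\chi(x)$ commutes with the projections onto modes. ∎

On a mode, $D$ is a first-order ordinary differential system of size $2p$ with invertible leading coefficient. Let $D_0$ be its closure on test forms. Its deficiency indices are at most $2p$, so every self-adjoint extension satisfies
$$\dim(\operatorname{dom}D/\operatorname{dom}D_0)\le2p.\tag{3.2}$$

**Lemma 3.2 (homotopy along the link).** *Suppose $\mu_j>0$. If $u\in\operatorname{dom}D$ belongs to the mode and is supported in a subinterval $I'$, then*
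$$\|u\|\le\sqrt2\,\mu_j^{-1}\Big(\sup_{I'}f_j\Big)\|Du\|.$$

*Proof.* Put $\Theta=\mu_j^{-2}\theta_j^*$, with the adjoint taken in $V$. Since $\theta_j^*$ anticommutes with $\theta_l$ for $l\ne j$, we have $\theta\Theta+\Theta\theta=1$. Define
$$K(\alpha+dx\wedge\beta)=\Theta\alpha-dx\wedge\Theta\beta.$$
By (3.1), $dK+Kd=1$.

Lowering $k_j$ by one multiplies $w_{\mathbf k}$ by $f_j^2$. So at the point $x$, the operator $K$ has norm at most $f_j(x)/\mu_j$. It is therefore bounded. It also preserves test forms and commutes with $\chi$, so it preserves each of the domains. Thus
$$\|u\|^2=\langle d^*u,Ku\rangle+\langle u,Kdu\rangle\le\mu_j^{-1}\Big(\sup_{I'}f_j\Big)\|u\|\,(\|d^*u\|+\|du\|).\qquad∎$$

Call a mode *active* at $\lambda>0$ if $\mu_j\le2\lambda\sup_If_j$ for all $j$. By Lemma 3.2, only active modes have spectrum in $[0,\lambda^2]$. Their number is at most
$$\prod_jN_{L_j}\big(2\lambda\sup_If_j\big).\tag{3.3}$$

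**Lemma 3.3 (radial homotopy).** *If every $w_{\mathbf k}$ is monotone on $I$, each mode contributes at most $4p(1+|I|\lambda)$ to $N(\lambda)$, for $\lambda>0$.*

*Proof.* Let $w$ be monotone on an interval of length $\ell$, and let $v$ vanish at both ends. Integrate $v'$ from the end at which $w$ is larger. Cauchy–Schwarz gives $|v(x)|^2w(x)\le\ell\int|v'|^2w$, and hence
$$\int|v|^2w\le\ell^2\int|v'|^2w.\tag{3.4}$$

Divide $I$ into $Q=\lceil2|I|\lambda\rceil$ equal intervals, of length $\ell\le1/(2\lambda)$. Let $u=\alpha+dx\wedge\beta$ be a test form such that $\alpha$ vanishes at the nodes and $\beta$ has integral zero over each subinterval. These are at most $2pQ$ linear conditions.

Put $b(x)=\int_{\inf I}^x\beta$ and $a=u-db=\alpha-\theta b$. Both are test forms that vanish at all nodes. Moreover $b'=\beta$, and $a'=\alpha'-\theta\beta$ is the $dx$-component of $du$. Applying (3.4) to each component gives $\|b\|\le\ell\|u\|$ and $\|a\|\le\ell\|du\|$. Hence
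$$\|u\|^2=\langle d^*u,b\rangle+\langle u,a\rangle\le\sqrt2\,\ell\,\|u\|\,\|Du\|,$$
so $\|Du\|\ge\sqrt2\lambda\|u\|$.

By approximation in the graph norm, a subspace of $\operatorname{dom}D_0$ on which $\|Du\|\le\lambda\|u\|$ has dimension at most $2pQ$. By (3.2), the mode contributes at most $2p(Q+1)\le4p(1+|I|\lambda)$. ∎

For monotone weights we have therefore proved
$$N(\lambda)\le2^{m+2}(1+|I|\lambda)\prod_jN_{L_j}\big(2\lambda\sup_If_j\big).\tag{3.5}$$

**Lemma 3.4 (cutting).** *Suppose the links are closed. Changing among the four domains changes $N^q(\lambda)$ by $O(\lambda^{n-1})$. So does cutting $I$ at finitely many fixed points and using the maximal domain on each piece.*

*Proof.* On a mode, the two operators $D$ extend the same minimal operator on the cut interval. By (3.2), applied to each piece, its domain has bounded codimension in both. All these domains are graded. So in each degree the two counts differ by a bounded amount per mode. Inactive modes contribute to neither count, and (3.3) is $O(\lambda^{n-1})$. ∎

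## 4. Proofs of Theorems A(a), A(b) and B

**Proof of A(a).** We first show that every mode with some $\mu_j>0$ has compact resolvent. Let $u_i$ tend weakly to zero in $\operatorname{dom}D$, with $\|Du_i\|\le1$. For $0<s<1/2$ the system is regular on $[s,1]$, so $u_i\to0$ in $L^2$ there by Rellich's theorem.

Take a cutoff $0\le\phi\le1$ equal to 1 on $(0,s]$ and supported in $(0,2s]$. Then $[D,\phi]u_i\to0$, and Lemma 3.2 applied to $\phi u_i$ gives
$$\limsup_i\|u_i\|\le\sqrt2\,\mu_j^{-1}\sup_{(0,2s]}f_j.$$
The right side tends to zero with $s$, which proves compactness. By (3.3), the direct sum of all these modes also has compact resolvent.

There remain finitely many modes, each spanned by an element of some $\mathcal H^{\mathbf k}$. On such a mode the complex is $\alpha\mapsto\alpha'dx$ in $L^2(w_{\mathbf k})$, in degrees $|\mathbf k|$ and $|\mathbf k|+1$. Its Laplacians $d^*d$ and $dd^*$ have kernels of dimension at most one, and are unitarily equivalent off their kernels. By (F1), each has compact resolvent exactly when $w_{\mathbf k}$ satisfies (KK).

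Finally, each mode is a subcomplex on which $\Delta_Z=\sum\mu_j^2$. The Hodge decomposition of each mode gives the asserted basis. ∎

**Proof of A(b).** Cut at a small $x=s$, using Lemma 3.4. By (3.5), the piece $(0,s)\times Z$ contributes at most $C(1+s\lambda)\lambda^{n-1}$, with $C$ independent of $s$. Apply (F2) to $(s,1)\times Z$. Divide by $\lambda^n$, let $\lambda\to\infty$, and then let $s\to0$. ∎

**Example 4.1.** Let $Z=S^1\times S^1$, $E=\mathbb C$ and $h=0$. Put $\ell(x)=\log\log(e/x)$ and
$$f_1=x^{3+\sin\ell},\qquad f_2=x^{3-\sin\ell}.$$
Then $x^4\le f_j\le x^2$ and $1\le xf_j'/f_j\le5$.

The weight $w=w_{(0,1)}=x^{2\sin\ell}$ satisfies $w\ge1/x$ where $\sin\ell\le-\frac12$, and $w^{-1}\ge1/x$ where $\sin\ell\ge\frac12$. Both sets have infinite $dx/x$-measure near 0, so (KK) fails. Hence $\Delta^1$ and $\Delta^2$ have essential spectrum for all four domains. Adding $\Delta_Z$ does not remove it, since $\Delta_Z$ vanishes on this mode. By contrast, $\Delta^0$ has compact resolvent, since $w_{(0,0)}=x^6$.

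**Proof of Theorem B.** Put $t(x)=\int_1^xdy/f_0(y)$ and $\omega=(dx-\mathrm if_0\eta)/\sqrt2$. This is a unit $(0,1)$-form. It is $\bar\partial$-closed, because $d\eta$ has type $(1,1)$ and $\bar\partial f_0$ is a multiple of $\omega$. Let $\theta=\sqrt2\,\bar\partial_b$ on $Z$. For horizontal forms $\alpha,\beta$,
$$\sqrt2\,\bar\partial(\alpha+\omega\wedge\beta)=\theta\alpha+\omega\wedge\big((\partial_x+\mathrm if_0^{-1}\mathcal L)\alpha-\theta\beta\big).$$

On $Z_1$, the operator $\mathcal L$ is skew-adjoint and commutes with $\theta_1$ and $\theta_1^*$. The operator $\theta_1\theta_1^*+\theta_1^*\theta_1-\mathcal L^2$ is elliptic. Its eigenspaces therefore split into blocks as in Section 3, with $\mathcal L=\mathrm i\nu$ on each block. Only finitely many blocks have both $|\nu|$ and $\mu_1$ below a given bound. Split the other factors using their Dolbeault Laplacians. Finite sums of block elements are dense in the smooth forms, so the proof of Lemma 3.1 applies.

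On a mode, substitute $u=e^{\nu t-h}\tilde u$. The Witten complex becomes exactly (3.1), with $\omega$ in place of $dx$ and with weights $w_{\nu,\mathbf k}$. Lowering $k_j$ again multiplies the weight by $f_j^2$, so Lemma 3.2 holds.

The operator $\Box-\mathcal L^2$ is the direct sum over modes of $\Box+\nu^2$. A mode has spectrum in $[0,\lambda^2]$ only if it is active and $|\nu|\le\lambda$. There are finitely many such modes. Thus the resolvent is compact in degree $q$ exactly when it is compact on every mode, and the proof of A(a) gives the criterion.

For power data, $w'/w$ is a finite linear combination of real powers of $x$, so $w$ is monotone near 0. If $w$ is nondecreasing there, then
$$\int_0^xw\int_x^1w^{-1}\le xw(x)\big(w(x)^{-1}+C\big)\to0.$$
Otherwise apply the same estimate to $w^{-1}$. ∎

## 5. Transferring local trace bounds

Consider two $n$-manifolds $M,M'$ with flat Hermitian bundles and their maximal complexes. Suppose an open set $O$, together with its flat bundle, is identified with an open subset of each. Assume that the two $L^2$ norms satisfy
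$$\kappa^{-1}\|u\|\le\|u\|'\le\kappa\|u\|$$
for all forms on $O$.

**Lemma 5.1.** *Let $\psi:O\to[0,1]$ be locally Lipschitz, with support closed in both $M$ and $M'$, and with $|d\psi|\le\kappa\lambda$ on $M$. Suppose that*
$$T_{M'}(\{\psi>0\},t\lambda)\le At^n\qquad\text{for all }t\ge1.$$
*Then $T_M(\{\psi=1\},\lambda)\le CA$, where $C$ depends only on $n$ and $\kappa$.*

*Proof.* **Step 1: a dimension bound.** Let $t\ge1$. Let $S\subset\operatorname{dom}D$ be a finite-dimensional space of forms on $M$ that vanish outside $\{\psi\ge\frac12\}$ and satisfy $\|Du\|\le t\lambda\|u\|$. We claim that $\dim S\le CAt^n$.

Put $\Lambda=4\kappa^2t\lambda$. On $M'$, let $\Pi'=\Pi'_\Lambda$ and $K=d'^*(\Delta')^{-1}(1-\Pi')$, so that $\|K\|\le\Lambda^{-1}$. The maximal domain is defined distributionally. Hence each $u\in S$, extended by zero, lies in $\operatorname{dom}d'$, and on $M'$ we have
$$u=\Pi'u+dKu+Kdu.$$

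Let $\zeta=\min(1,2\psi)$. Then $\zeta Ku\in\operatorname{dom}d$ on $M$. Almost everywhere on $\{u\ne0\}$ we have $\zeta=1$ and $d\zeta=0$. Multiply the identity by $\zeta$ and pair it with $u$ on $M$:
$$\|u\|^2=\langle u,\zeta\Pi'u\rangle+\langle d^*u,\zeta Ku\rangle+\langle u,\zeta Kdu\rangle.$$
Each of the last two terms has modulus at most $\kappa^2t\lambda\Lambda^{-1}\|u\|^2=\frac14\|u\|^2$. Consequently
$$\|\zeta\Pi'u\|'\ge(2\kappa^2)^{-1}\|u\|'.$$
Square this and sum over a $\|\cdot\|'$-orthonormal basis of $S$. We get
$$\dim S\le4\kappa^4\,T_{M'}(\{\psi>0\},\Lambda)\le CAt^n.$$

**Step 2: a Schatten bound.** Choose Lipschitz functions $\phi_0,\dots,\phi_n$ of $\psi$, with values in $[0,1]$, such that:

* $\phi_0=1$ on $\{\psi=1\}$, and $\phi_{l+1}=1$ on $\operatorname{supp}\phi_l$;
* each $\phi_l$ vanishes outside $\{\psi\ge\frac12\}$, and $|d\phi_l|\le C\lambda$.

Put $R_l=\lambda\phi_l(D+\mathrm i\lambda)^{-1}$. Then $\|R_l\|\le1$ and $\|DR_l\|\le C\lambda$.

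Suppose $\|R_lv\|\ge\|v\|/t$ on a finite-dimensional space. Its image under $R_l$ has the same dimension and satisfies the hypothesis of Step 1 with $Ct$ in place of $t$. Thus $R_l$ is compact and has at most $CAt^n$ singular values $\ge1/t$. Writing $\|\cdot\|_p$ for the Schatten norms, we obtain
$$\|R_l\|_{2n}^{2n}\le CA\int_0^12n\,\sigma^{2n-1}\sigma^{-n}\,d\sigma\le CA.$$

**Step 3: iteration.** Write $\Pi=\Pi_\lambda$ and $G_l=\phi_l\Pi$. Since the cutoffs are nested,
$$G_l=\lambda^{-1}R_{l+1}(D+\mathrm i\lambda)\phi_l\Pi=\lambda^{-1}R_{l+1}\Big(\phi_lG_{l+1}(D+\mathrm i\lambda)\Pi+[D,\phi_l]\,G_{l+1}\Big).$$
Both $(D+\mathrm i\lambda)\Pi$ and $[D,\phi_l]$ have norm at most $C\lambda$. Hölder's inequality for Schatten norms gives
$$\|G_l\|_{2n/(n-l)}\le CA^{1/(2n)}\,\|G_{l+1}\|_{2n/(n-l-1)}\qquad(0\le l<n).$$
Since $\|G_n\|_\infty\le1$, it follows that $\|G_0\|_2^2\le CA$. Finally, $T_M(\{\psi=1\},\lambda)\le\|G_0\|_2^2$. ∎

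## 6. The thin part of a horn manifold

In this section $h=0$.

**Lemma 6.1.** *The scale functions of cones, boxes and horn manifolds are locally Lipschitz with bounded gradient. A horn manifold has finite volume, and its sets $\{r\ge s\}$, $s>0$, are compact. If no cone with $m=0$ occurs, then $\int_Mr^{-1}<\infty$.*

*Proof.* We use induction on the dimension. On a cone,
$$|d(x^{c_j}r_{L_j})|\le c_jx^{c_j-1}r_{L_j}+|dr_{L_j}|_{g_j}.$$
Wherever $x^{c_j}r_{L_j}$ realizes the minimum defining $r_{\mathcal C}$, it is at most $x$. So the right side is bounded there. The gradient bound passes to boxes and to $M$.

Finiteness of the volume is immediate. The closed set $\{r\ge s\}$ lies in the union of the sets $Y_i(1/2)\cap\{r_{Y_i}\ge s\}$. On these, each radial coordinate lies in $[s,1/2]$ and each link scale is at least $s$. So they are compact.

For the last claim, $r^{-1}\le1+\sum_i1_{Y_i}r_{Y_i}^{-1}$, so it suffices to treat a cone. There we must integrate
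$$x^{\sum_lc_ln_l}\Big(x^{-1}+\sum_jx^{-c_j}r_{L_j}^{-1}\Big)$$
against the product measure. The integral is finite when $m\ge1$, because all $n_j\ge1$. ∎

**Proposition 6.2.** *On an $n$-dimensional horn manifold with a flat unitary bundle,*
$$T_M(\{r<s\},\lambda)\le Cs\lambda^n\qquad(\lambda\ge1,\ s\ge1/\lambda).\tag{6.1}$$
*In particular, taking $s=2$, we have $N(\lambda)\le C\lambda^n$ for $\lambda\ge1$.*

*Proof.* Assume the result for horn manifolds of smaller dimension. We prove (6.1) for cones, then for boxes, then for $M$. In each case $n$ denotes the dimension of the space at hand. Put $\tau(t)=\min(1,(2-t)_+)$.

**Cones: the tip.** Let $\mathcal C_\rho=\mathcal C\cap\{x<\rho\}$, with its own maximal complex. The weights (1.2) are powers of $x$, hence monotone. By (3.5) and the induction hypothesis,
$$N_{\mathcal C_\rho}(\Lambda)\le C(1+\rho\Lambda)\Lambda^{n-1}\qquad(\Lambda\ge1,\ \rho\le1).\tag{6.2}$$
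Taking $\rho=1$ proves (6.1) for $s\ge1/3$.

Now let $s<1/3$. Apply Lemma 5.1 with $O=M'=\mathcal C_{3s}$ and $\psi=\tau(x/s)$. By (6.2) and $s\lambda\ge1$, we may take $A=Cs\lambda^n$. Thus
$$T_{\mathcal C}(\{x\le s\},\lambda)\le Cs\lambda^n.\tag{6.3}$$

**Cones: away from the tip.** The rest of $\{r_{\mathcal C}<s\}$ is covered by the sets
$$U_{a,j}=\{a/2\le x\le a,\ r_{L_j}\le\sigma\},\qquad\sigma=s(a/2)^{-c_j},$$
where $1\le j\le m$ and $a\in\{1,\frac12,\frac14,\dots\}$ with $a\ge s$.

Let $M'$ be $(0,1)\times\prod L_l$ with the product metric $dx^2+\sum a^{2c_l}g_l$. On $O=\{a/8<x<4a\}$, this is equivalent to the cone metric, uniformly in $a$. Fix a cutoff $0\le\zeta\le1$ equal to 1 on $[\frac12,1]$ and supported in $[\frac14,2]$. Put
$$\psi=\zeta(x/a)\,\tau(r_{L_j}/\sigma).$$
Then $\psi=1$ on $U_{a,j}$, and $|d\psi|\le C/a+Ca^{-c_j}/\sigma\le C\lambda$.

For $\Lambda\ge\lambda$, inequality (2.1) and scaling give
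$$T_{M'}(\{\psi>0\},\Lambda)\le Ca\Lambda\cdot T_{L_j}\big(\{r_{L_j}<2\sigma\},a^{c_j}\Lambda\big)\prod_{l\ne j}N_{L_l}(a^{c_l}\Lambda).$$
The factor $Ca\Lambda$ comes from the sine and cosine eigenfunctions on $(0,1)$. Each factor in the last product is at most $C\Lambda^{n_l}$.

The middle factor is at most $Cs\Lambda^{n_j}$. Indeed, if $a^{c_j}\Lambda\ge1$, the induction hypothesis applies, since $2\sigma a^{c_j}\Lambda\ge s\Lambda\ge1$. It gives the bound $C\sigma(a^{c_j}\Lambda)^{n_j}\le Cs\Lambda^{n_j}$, using $n_j\ge1$. If $a^{c_j}\Lambda<1$, the factor is at most $N_{L_j}(1)\le Cs\Lambda^{n_j}$.

Therefore $T_{M'}(\{\psi>0\},\Lambda)\le Cas\Lambda^n$, and Lemma 5.1 yields
$$T_{\mathcal C}(U_{a,j},\lambda)\le Cas\lambda^n.$$
Sum over $j$ and dyadic $a$, and add (6.3). This proves (6.1) for cones.

**Boxes.** Every factor $F$ of a box satisfies $N_F(\lambda)\le C\lambda^{\dim F}$. With (2.1), this settles the case $s>1$. For $s\le1$, the set $\{r_Y<s\}$ is the union, over the cone factors $\mathcal C$, of $\{r_{\mathcal C}<s\}$ times the other factors. Apply (2.1) and the cone estimate.

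**The manifold $M$.** We have
$$\{r<s\}\subset\bigcup_i\big(Y_i(2/3)\cap\{r_{Y_i}<s\}\big).$$
Choose Lipschitz cutoffs $\tilde\chi_i$ equal to 1 on $Y_i(2/3)$ and supported in $Y_i(3/4)$. Put $\psi=\tilde\chi_i\,\tau(r_{Y_i}/s)$. Its support is closed in $M$ by the definition of a chart, and $|d\psi|\le C\lambda$. Apply Lemma 5.1 with $O=M'=Y_i$, using the box estimate at $2s$, and sum over $i$. ∎

## 7. The Weyl laws

**Proof of Theorem C.** If $dh$ is bounded, the deformation preserves the domains and changes $D$ by a bounded operator. The deformed counting function then lies between $N^q(\lambda-C)$ and $N^q(\lambda+C)$. So we may take $h=0$.

The Hodge star identifies the minimal Laplacian in degree $q$ with the maximal Laplacian in degree $n-q$, twisted by the orientation bundle. So it suffices to treat the maximal complex.

(a) By Proposition 6.2, $N(\lambda)$ is finite for every $\lambda$, so the resolvent is compact. Fix $s>0$. On the compact set $\{r\ge s\}$, (F3) gives $\lambda^{-n}e^q\to\gamma_q$ uniformly. Together with (6.1), this gives
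$$\limsup_{\lambda\to\infty}\big|\lambda^{-n}N^q(\lambda)-\gamma_q\operatorname{vol}\{r\ge s\}\big|\le Cs.$$
Let $s\to0$.

(b) Apply (F3) to the metric $r(p)^{-2}g$ at frequency $r(p)\lambda$. Scaling back, we obtain
$$|e^q(p,\lambda)-\gamma_q\lambda^n|\le C\lambda^{n-1}r(p)^{-1}\qquad\text{when }r(p)\ge1/\lambda.$$
Where $r<1/\lambda$ we have $\lambda^n\le\lambda^{n-1}r^{-1}$. Hence
$$\big|N^q(\lambda)-\gamma_q\operatorname{vol}(M)\lambda^n\big|\le T_M(\{r<1/\lambda\},\lambda)+C\lambda^{n-1}\int_Mr^{-1}.$$
Both terms are $O(\lambda^{n-1})$, by Proposition 6.2 and Lemma 6.1. ∎

**A test for tameness.** Consider a cone with tame links and a point $(x_0,z)$ with $x_0\le1/2$. Let $0<\rho\le r_{\mathcal C}(x_0,z)$. Put $x=x_0+\rho y/8$. On $L_j$, shrink the given coordinate ball about $z_j$ by the factor $\rho/(x_0^{c_j}r_{L_j}(z_j))\le1$. In these coordinates,
$$\rho^{-2}g=\tfrac1{64}dy^2+\sum_j\Big(1+\frac{\rho y}{8x_0}\Big)^{2c_j}\hat g_j,$$
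where the $\hat g_j$ lie in bounded families. Since $\rho\le x_0$, this is again a bounded family. Products of these coordinates work on boxes.

Since $r\le r_{Y_i}$ on $Y_i(1/2)$, condition 2 holds whenever the links are tame and
$$r_Y^k|\nabla^kg|\le C_k\qquad(k\ge0)$$
on $Y(3/4)$ in each chart, where $\nabla$ is the connection of the box metric. For closed links, it suffices that the coefficients of $g$ in the model coframe stay bounded under repeated application of the fields $x_i\partial_{x_i}$ and of smooth fields on the links and intervals.

In particular, products of tame horn manifolds are tame. So are their suspensions $dx^2+\sum(\sin x)^{2c_j}g_j$, with $0<x<\pi$ and $m\ge1$. Thus Theorem C(b) has examples of every depth and with all exponents.

**Proof of Theorem A(c).** As above we may take $h=0$. By Lemma 3.4 we may use the maximal domain. Extend each $f_j$ to a smooth positive function on $(0,4)$ with $f_j(4-x)=f_j(x)$.

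Then $\Sigma=(0,4)\times Z$ is a horn manifold: use the two end cones and finitely many coordinate cubes. It is tame by the test above. Cutting at $x=1$ and $x=3$ gives
$$N^q_\Sigma(\lambda)=2N^q_X(\lambda)+N^q_{(1,3)\times Z}(\lambda)+O(\lambda^{n-1}).$$
Apply Theorem C(b) to $\Sigma$ and (F2) to the middle piece. ∎

**Proof of Corollary D.** (i) We use the definition in [ACF, §1.3]. Near each point of its closure, the stratum is a finite disjoint union of pieces quasi-isometric to a cube times a product of cones $dx_i^2+x_i^{2u_i}\tilde g_i$. Here $u_i>0$, and each $\tilde g_i$ is a general adapted metric on a connected stratum of smaller depth in a compact link.

By induction and rescaling, these pieces are boxes. A link that is a point gives a cone with $m=0$. Each $Y(3/4)$ is closed in the stratum because the links are compact. Finitely many sets $Y(1/2)$ cover the stratum because its closure is compact. So Theorem C(a) applies.

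(ii) Near a point of the boundary divisor, take holomorphic defining functions $z_i=\exp(-x_i^{-2}+\mathrm i\vartheta_i)$ and tangential coordinates $y$. By Masur's estimates [Ma] (see also [JMMV]), the Weil–Petersson metric is quasi-isometric to
$$|dy|^2+\sum_i\big(dx_i^2+x_i^6\,d\vartheta_i^2\big).$$
So $M$ is a horn manifold whose links are circles.

By Melrose and Zhu [MZ, Theorem 2], the metric is polyhomogeneous in the variables $x_i^2$, up to all corners. Its coefficients in the coframe $dy,\ dx_i,\ x_i^3d\vartheta_i$ are therefore polyhomogeneous, and they are bounded by the quasi-isometry. Such functions stay bounded under repeated application of $x_i\partial_{x_i}$, $\partial_{\vartheta_i}$ and $\partial_y$. Hence $M$ is tame, and Theorem C(b) applies. ∎
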